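\documentclass[11pt]{article}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Cutoff for Random Transvections from Every Double Coset}
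\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cB$ be the upper-triangular subgroup of $GL_n(q)$. Diaconis, Ram and Simper showed that random transvections induce a Markov chain on $\cB\backslash GL_n(q)/\cB\cong S_n$. They bounded its chi-square distance to stationarity from two starting states and on average. We find the mixing time from every starting permutation, in both total variation and chi-square distance, up to an additive constant that does not depend on $n$, on $q$, or on the permutation. Thus there is a cutoff with bounded window from every start. The two cutoff times are given by sums over the cuts of a partial order attached to the permutation. A typical start mixes in $\frac12\log_q(n\log n)$ steps. From the identity, the total variation cutoff is at $n/2$ with bounded window, which disproves a case of a conjecture of Arfaee and Wong. The proofs compare the chain with an additive walk on all $n\times n$ matrices.
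\end{abstract}

\tableofcontents

\section{Introduction} \label{sec: intro}

This paper gives a formula for the mixing time of a double coset Markov chain as a function of its starting state. For this chain the dependence is strong: the answer ranges from order $\log n$ to order $n$.

\begin{example}[Random Transvections on Permutations]
Let $q$ be a prime power and $G=GL_n(q)$. A transvection is a matrix $I+v\xi$, where $v$ is a non-zero column vector, $\xi$ is a non-zero row vector, and $\xi v=0$. Start at a permutation matrix $\omega$ and multiply on the left by independent uniform transvections. After each step, record the permutation $\sigma$ whose Bruhat cell $\cB\sigma\cB$ contains the product. Diaconis, Ram and Simper \cite{DRS} showed that this gives a reversible Markov chain $P$ on $S_n$. Its stationary distribution is the Mallows measure $\pi_q(\sigma)=q^{\inv(\sigma)}/[n]_q!$, where $\inv$ counts inversions. The problem is to find when the distances
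\[
d_\omega(\ell)=\|P^\ell_\omega-\pi_q\|_{TV},\qquad
\chi^2_\omega(\ell)=\sum_{\sigma}\frac{(P^\ell(\omega,\sigma)-\pi_q(\sigma))^2}{\pi_q(\sigma)}
\]
become small. The following is known.
\begin{itemize}
\item The walk on matrices, before projection, mixes in $n+O(1)$ steps (Hildebrand \cite{hildebrand}).
\item For $\log q>6/n$, Theorem 1.4 of \cite{DRS} shows that $\chi^2_\omega$ is small after about $n/2$ steps from the identity, and after about $\frac12\log_q n$ steps from the reversal $\omega_0$. The $\pi_q$-average of $\chi^2_\omega$ is small after about $\log_q n$ steps. Lower bounds of the same orders are given there. In total variation, \cite{DRS} has a lower bound of $n/8$ from the identity.
\item Arfaee and Wong \cite{AW} treat a family of Hecke algebra walks which includes $P$, up to an exponentially small change in the holding probability. For fixed $q$ and the identity start, they prove chi-square cutoff at $\frac12(n+\log_q n)$ with bounded window, and total variation cutoff at $n/2$ with window $O(\sqrt n)$. They conjecture that the total variation cutoff is also at $\frac12(n+\log_q n)$ with bounded window.
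\end{itemize}
\end{example}

The results on $P$ rest on a character formula of Diaconis and Ram \cite{DR}, which simplifies at $\id$, at $\omega_0$ and on average. For a general start, the answer is expressed through the following objects.

\begin{definition} \label{def: cuts}
For $\omega\in S_n$, write $k\preceq m$ if $k\le m$ and $\omega(k)\le\omega(m)$. A \emph{cut} of $\omega$ is a pair $(L,U)$ of non-empty subsets of $\{1,\dots,n\}$ which is maximal, under inclusion, subject to $k\preceq m$ for all $k\in L$ and $m\in U$. Summing over cuts, set
\[
\Psi_\omega(t)=\sum_{(L,U)}\min\left\{q^{|L|-t},\ q^{|U|-t},\ q^{|L|+|U|-2t}\right\},
\qquad R_\omega=\sum_{(L,U)}q^{|L|+|U|}.
\]
Let $\tau_1(\omega)$ be the real solution of $\Psi_\omega(t)=1$, and let $\tau_2(\omega)=\frac12\log_q R_\omega$.
\end{definition}

These are the cuts of the Dedekind--MacNeille completion \cite{macneille} with both sides non-empty. There are at most $n^2$ of them, and they are easy to list (Lemma \ref{lem: cuts}). Our main result is the following.

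\begin{theorem} \label{thm: main}
There is a universal constant $C$ such that the following hold for all $n\ge3$, all prime powers $q$, all $\omega\in S_n$, all $c\ge0$ and all integers $\ell\ge0$.
\begin{enumerate}[(a)]
\item (Total Variation)
\begin{align*}
d_\omega(\ell)&\le q^{-c/6} &&\text{if } \ell\ge\tau_1(\omega)+C+c,\\
d_\omega(\ell)&\ge 1-q^{-c/6} &&\text{if } \ell\le\tau_1(\omega)-C-c.
\end{align*}
\item (Chi-Square)
\begin{align*}
\chi^2_\omega(\ell)&\le q^{-2c} &&\text{if } \ell\ge\tau_2(\omega)+C+c,\\
\chi^2_\omega(\ell)&\ge q^{2c} &&\text{if } \ell\le\tau_2(\omega)-C-c.
\end{align*}
\end{enumerate}
\end{theorem}

For the three kinds of start considered in \cite{DRS}, the cutoff times are as follows.

\begin{theorem} \label{thm: special}
\begin{enumerate}[(a)]
\item (Starting from $\id$) We have $n/2\le\tau_1(\id)\le(n+5)/2$ and $\tau_2(\id)=\frac12(n+1+\log_q n)$. Moreover, $d_\omega(\ell)\le d_{\id}(\ell)$ for all $\omega$ and $\ell$.
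\item (Starting from $\omega_0$) We have $\tau_1(\omega_0)=\tau_2(\omega_0)=1+\frac12\log_q n$. No permutation has a smaller value of $\tau_1$ or $\tau_2$.
\item (Typical Start) Fix $q$ and draw $\omega$ from $\pi_q$. As $n\to\infty$, both
\[
\tau_1(\omega)-\tfrac12\log_q(n\log n)\quad\text{and}\quad\tau_2(\omega)-\tfrac12\log_q(n\log n)
\]
are bounded in probability.
\end{enumerate}
\end{theorem}

By (b), for fixed $q$ the times $\tau_1$ and $\tau_2$ tend to infinity along every sequence of starting states. So Theorem \ref{thm: main} gives cutoff with bounded window along every such sequence. The chi-square cutoffs at $\id$ and $\omega_0$ agree with \cite{AW} and \cite{DRS}. Part (a) shrinks the total variation window of \cite{AW} from $O(\sqrt n)$ to $O(1)$. It also shows that, for this chain, their conjectured location is too late by $\frac12\log_q n$ (Corollary \ref{cor: AW}). Part (c) shows that a typical start is asymptotically twice as fast as the averaged bound of \cite{DRS} suggests, so that average is dominated by rare states.

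\begin{example}[The Two Distances Can Be Far Apart]
Exchange the first and last entries of $\omega_0$, so that $\omega=1,n-1,n-2,\dots,2,n$. The cuts are $(\{1\},\{1,\dots,n\})$, $(\{1,\dots,n\},\{n\})$, and $(\{1,k\},\{k,n\})$ for $1<k<n$. For $2\le t\le n$,
\[
\Psi_\omega(t)=2q^{1-t}+(n-2)q^{4-2t},\qquad R_\omega=2q^{n+1}+(n-2)q^4 .
\]
This start needs $\frac12\log_q n+O(1)$ steps in total variation, but $n/2+O(1)$ steps in chi-square distance.
\end{example}

\begin{remark}
Here is an informal reading of $\Psi_\omega$. A given vector or linear form is left unmoved by $\ell$ random transvections with probability about $q^{-\ell}$. The three entries of the minimum are roughly the expected numbers of unmoved vectors supported on $L$, of unmoved forms supported on $U$, and of pairs of these. The chain has mixed once it is unlikely that any cut carries such a pair.
\end{remark}

\paragraph{Outline}
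Section \ref{sec: background} collects what is needed about flags, cuts and characters, and proves a decomposition lemma for matrices that preserve two flags. Section \ref{sec: additive} compares $P$ with an additive walk on matrices and bounds that walk from both sides in terms of $\Psi_\omega$. Theorems \ref{thm: main} and \ref{thm: special} are proved in Section \ref{sec: mixing}. Section \ref{sec: extensions} contains a simple estimate of $\tau_1$, the application to \cite{AW}, and some open problems.

\paragraph{Notation}
Put $[n]_q=(q^n-1)/(q-1)$ and $[n]_q!=[1]_q\cdots[n]_q$. Let $V=\FF_q^n$ be the column vectors, $V^*$ the row vectors, and $\cM$ the set of all $n\times n$ matrices. The uniform measures on $G$ and $\cM$ are $u_G$ and $u_\cM$, and $L^2$ norms are taken with respect to them. The start $\omega$ is fixed and is often dropped from the notation.

\section{Background} \label{sec: background}

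Section \ref{sec: flags} restates the problem in terms of two flags, and Section \ref{sec: cuts} relates cuts to their intersections. Section \ref{sec: characters} lists the representation theory that we quote. Section \ref{sec: fourier} sets up Fourier analysis on $\cM$.

\subsection{Double Cosets and Flags} \label{sec: flags}

Let $E_i=\langle e_1,\dots,e_i\rangle$ and $F_j=\langle e_{\omega(1)},\dots,e_{\omega(j)}\rangle$. The stabilizers of the flags $E$ and $F=\omega E$ are $\cB$ and $\cB'=\omega\cB\omega^{-1}$. Throughout, $b$ and $b'$ are uniform in $\cB$ and $\cB'$, independent of each other and of everything else. If a random matrix $X$ has law $\mu$, write $\overline\mu$ for the law of $bXb'$.

Let $Q$ be the uniform measure on transvections and let $g_\ell$ have law $Q^{*\ell}$. The state of the chain at time $\ell$ is $\cB g_\ell\omega\cB$, or equivalently $\cB g_\ell\cB'$. Both $\overline{Q^{*\ell}}$ and $u_G$ are constant on each double coset $\cB g\cB'$. Hence $d_\omega(\ell)$ and $\chi^2_\omega(\ell)$ are the total variation and chi-square distances from $\overline{Q^{*\ell}}$ to $u_G$.

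\subsection{Cuts} \label{sec: cuts}

Supports of vectors and forms refer to the ordered basis $e_{\omega(1)},\dots,e_{\omega(n)}$. Define
\begin{align*}
r(i,j)&=\#\{k\le j:\omega(k)\le i\}=\dim(E_i\cap F_j),\\
r^*(i,j)&=\#\{k>j:\omega(k)>i\}=\dim(E_i^\perp\cap F_j^\perp)=r(i,j)+n-i-j .
\end{align*}
The \emph{corner} of a cut $(L,U)$ is $(i,j)=(\max\omega(L),\max L)$. Each $k$ gives a \emph{principal} cut $(\{m:m\preceq k\},\{m:m\succeq k\})$, whose corner is $(\omega(k),k)$.

\begin{lemma} \label{lem: cuts}
Let $(L,U)$ be a cut with corner $(i,j)$.
\begin{enumerate}[(a)]
\item $L=\{k\le j:\omega(k)\le i\}$ and $U=\{k\ge j:\omega(k)\ge i\}$. In particular, the corner determines the cut.
\item $|L|=r(i,j)$ and $|U|=r^*(i,j)+\one\{\omega(j)=i\}$.
\item If $\omega(j)\ne i$, then $\omega(j)<i<\omega(j+1)$ and $\omega^{-1}(i)<j<\omega^{-1}(i+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The upper bounds of $L$ are the $k\ge j$ with $\omega(k)\ge i$. Every $k\le j$ with $\omega(k)\le i$ lies below all of them. Maximality gives (a). Since $j$ and $\omega^{-1}(i)$ belong to $L$, either $\omega(j)=i$, or both $\omega(j)<i$ and $\omega^{-1}(i)<j$. This gives (b). In the second case every $k\in U$ has $k>j$ and $\omega(k)>i$, so $i,j<n$. If $\omega(j+1)\le i$, then $j+1$ could be added to $L$. If $\omega^{-1}(i+1)\le j$, then $\omega^{-1}(i+1)$ could be added to $L$. This proves (c).
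\end{proof}

So there are at most $n^2$ cuts, and each has $|L|+|U|\le n+1$. With Definition \ref{def: cuts}, this gives
\begin{equation} \label{eqn: apriori}
1\le\tau_1\le\tau_2\le\frac{n+1}2+\log_q n\le\frac{3n}5+3,
\qquad
\Psi(t+c)\le q^{-c}\,\Psi(t)\quad(c\ge0).
\end{equation}

Say that $x\in V$ has \emph{type} $(i,j)$ if $x\in(E_i\setminus E_{i-1})\cap(F_j\setminus F_{j-1})$. This means that its support lies in $\{k\le j:\omega(k)\le i\}$ and contains $j$ and $\omega^{-1}(i)$. The number of vectors of type $(i,j)$ is therefore
\begin{equation} \label{eqn: N}
N(i,j)=\begin{cases}
(q-1)\,q^{r(i,j)-1}&\text{if }\omega(j)=i,\\
(q-1)^2q^{r(i,j)-2}&\text{if }\omega(j)<i\text{ and }\omega^{-1}(i)<j,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Characters and Eigenvalues} \label{sec: characters}

For a partition $\lambda\vdash n$, let $f_\lambda$ be the number of standard tableaux of shape $\lambda$. Let $c_\lambda$ be the sum of the contents (column minus row) of its boxes. We use four known facts.
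\begin{enumerate}[(F1)]
\item The irreducible representations of $G$ with a non-zero $\cB$-fixed vector are indexed by $\lambda\vdash n$; call them $\rho_\lambda$. Their characters $\chi_\lambda$ are real. The multiplicity of $\rho_\lambda$ in the permutation representation on partial flags of type $\mu$ is the Kostka number $K_{\lambda\mu}$ \cite{steinberg}. In particular, $1+\chi_{(n-1,1)}(g)$ is the number of lines fixed by $g$. Also, if $\lambda_1\ge n-j\geq 1$, then $\rho_\lambda$ has a non-zero vector fixed by the stabilizer of $(E_1,\dots,E_j)$.
\item The measure $Q$ acts on $\rho_\lambda$ by the scalar $\beta_\lambda$ determined by
\[
q^{1-n}+(1-q^{1-n})\beta_\lambda=\frac1{[n]_q}\sum_i q^{1-i}[\lambda_i]_q .
\]
For $\lambda\ne(n)$, we have $0\le\beta_\lambda\le\beta_{(n-1,1)}=\frac{q^{n-2}-1}{q^{n-1}-1}\le\frac1q$ \cite[Section 3.3]{DRS}.
\item Let $e=|\cB|^{-1}\sum_{x\in\cB}x$. Then $\chi_\lambda\big((e\omega_0e)^2\big)=f_\lambda\,q^{c_\lambda-\binom n2}$. Indeed, $e\omega_0e=q^{-\binom n2}T_{\omega_0}$ in the Hecke algebra, and $T_{\omega_0}^2$ acts on the $f_\lambda$-dimensional space of $\cB$-fixed vectors by $q^{\binom n2+c_\lambda}$ \cite[Proposition 4.9]{DR}.
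\item $\sum_{\lambda:\lambda_1=n-j}f_\lambda^2\le n^{2j}/j!$ \cite[Proposition 4.2(b)]{DRS}.
\end{enumerate}

The next bound is a variant of one in \cite{DRS}, valid for all $j$.

\begin{lemma} \label{lem: beta}
If $\lambda_1=n-j$ with $j\ge1$, then $\beta_\lambda\le q^{-j}e^{4j/n}$.
\end{lemma}

\begin{proof}
We have $\sum_{i\ge2}q^{1-i}\le1$, and $[k]_q/[m]_q\le q^{k-m}$ for $k\le m$. So (F2) gives
\[
\beta_\lambda\le\frac{[\lambda_1]_q+[\lambda_2]_q}{[n]_q}\le q^{-j}\left(1+q^{\lambda_2-\lambda_1}\right).
\]
If $j\ge n/4$, then $q^{\lambda_2-\lambda_1}\le1\le4j/n$. Otherwise $q^{\lambda_2-\lambda_1}\le2^{-n/2}\le4/n$.
\end{proof}

\subsection{Fourier Analysis on Matrices} \label{sec: fourier}

Fix a non-trivial additive character $\theta$ of $\FF_q$. The functions $X\mapsto\theta(\tr AX)$, $A\in\cM$, form an orthonormal basis of $L^2(\cM)$. Sorting them by the rank of $A$ goes back to Delsarte \cite{delsarte}. Ravagnani \cite{ravagnani} and Lewis and Morales \cite{LM} use this to count matrices with prescribed zeros. The zero pattern that matters here is that of
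\[
\cA=\{A\in\cM: AE_i\subset E_i\text{ and }AF_i\subset F_i\text{ for all }i\}.
\]
In the basis $e_{\omega(1)},\dots,e_{\omega(n)}$, these are the matrices with $A_{km}=0$ unless $k\preceq m$. Thus a rank one matrix $x\xi$ lies in $\cA$ exactly when, for some cut $(L,U)$, the vector $x$ is supported in $L$ and the form $\xi$ is supported in $U$.

\begin{lemma} \label{lem: gamma}
Let $\gamma(A)=\E\,\theta(\tr A(b-b'))$. If $A\notin\cA$, then $\gamma(A)=0$. If $A\in\cA$ has $z$ non-zero diagonal entries, then $\gamma(A)=(q-1)^{-2z}$.
\end{lemma}

\begin{proof}
In the standard basis the entries of $b$ are independent. They are uniform in $\FF_q$ above the diagonal and uniform in $\FF_q^\times$ on it. So $\E\,\theta(\tr Ab)$ vanishes unless $A$ preserves $E$, and then it equals $(1-q)^{-z}$. The same holds for $-b'$ and $F$, since reordering the basis does not change $z$.
\end{proof}

The following lemma reduces counting in $\cA$ to counting in rank one. It is Gaussian elimination with a pivot rule that respects both flags.

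\begin{lemma} \label{lem: peel}
Every $A\in\cA$ of rank $r$ is a sum of $r$ distinct rank one matrices $x\xi\in\cA$, with each $x$ in the column space of $A$ and each $\xi$ in the row space of $A$.
\end{lemma}

\begin{proof}
Let $r\ge1$ and work in the basis $e_{\omega(1)},\dots,e_{\omega(n)}$. Among the non-zero rows choose the row $k$ with $\omega(k)$ largest. Then choose the smallest $m$ with $A_{km}\ne0$. Let $x$ be column $m$, and let $\xi$ be row $k$ divided by $A_{km}$.

Suppose $A_{k'm}\ne0$ and $A_{km'}\ne0$. Then $k'\preceq m$ and $k\preceq m'$. Together with the choice of pivot, this gives
\[
k'\le m\le m',\qquad\omega(k')\le\omega(k)\le\omega(m').
\]
So $k'\preceq m'$, and hence $x\xi\in\cA$. The matrix $A-x\xi\in\cA$ has rank $r-1$, and its row and column spaces lie in those of $A$. Now use induction. The $r$ summands are distinct because their sum has rank $r$.
\end{proof}

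\section{An Additive Walk on Matrices} \label{sec: additive}

Let $v_1,\dots,v_\ell\in V$ and $\xi_1,\dots,\xi_\ell\in V^*$ be independent and uniform, with zero allowed. Put $Y=\sum_k v_k\xi_k$, let $\nu_\ell$ be the law of $I+Y$, and set
\[
\delta(\ell)=\|\overline{\nu_\ell}-u_\cM\|_{TV},\qquad s=q^{-\ell}.
\]
Since $\tr AY=\sum_k\xi_kAv_k$, we have
\begin{equation} \label{eqn: noise}
\begin{aligned}
\E[\theta(\tr AY)\mid\xi_1,\dots,\xi_\ell]&=\one\{\xi_kA=0\text{ for all }k\},\\
\E[\theta(\tr AY)\mid v_1,\dots,v_\ell]&=\one\{Av_k=0\text{ for all }k\}.
\end{aligned}
\end{equation}
Each of these two events has probability $s^{\rk A}$. Section \ref{sec: compare} shows that $\delta(\ell)$ controls $d_\omega(\ell)$. Sections \ref{sec: upper} and \ref{sec: lower} prove the two halves of the following theorem.

\begin{theorem} \label{thm: additive}
For every $\ell\ge1$,
\[
1-\frac{q^{16}}{\Psi(\ell)}\le\delta(\ell)\le\sqrt{2\Psi(\ell)}.
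\]
\end{theorem}

\subsection{Comparison with Transvections} \label{sec: compare}

\begin{proposition} \label{prop: compare}
Let $1\le\ell\le n$ and $\eta=\ell q^{-\ell/2}+6q^{\ell-n}$. Then
\[
d_\omega(\ell)\le4\delta(\ell)+\eta,\qquad 1-d_\omega(\ell)\le4(1-\delta(\ell))+\eta .
\]
\end{proposition}

\begin{proof}
For a subspace $W$, let $G_W$ be the subgroup of $G$ fixing $W$ pointwise. Let $\kappa$ be the law of a uniform element of $G_W$, where $W$ is a uniform subspace of codimension $\ell$. We compare both walks with $\kappa$.

\textbf{Step 1: Removing the determinant condition.} Let $H=\ker\zeta$ be a hyperplane. The determinant one subgroup $G^1_H$ of $G_H$ consists of $I$ and the $q^{n-1}-1$ transvections fixing $H$. Given a flag $F'$, take the least $k$ with $F'_k\not\subset H$, and take $v\in F'_k$ with $\zeta v=1$. For $a\ne-1$, the element $I+av\zeta$ of $G_H$ fixes $F'$ and has determinant $1+a$. So $G_H$ and $G_H^1$ have the same orbits on flags. A uniform element of either group therefore moves a flag in the same way.

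Let $\zeta_1,\dots,\zeta_\ell$ be independent uniform non-zero forms and let $H_k=\ker\zeta_k$. Given these, choose $h_k\in G_{H_k}$ uniformly and independently, and put $h=h_1\cdots h_\ell$. The $h_k$ are i.i.d., so the order of the factors does not affect the law of $h$. By the previous paragraph, the laws of $g_\ell F$ and $hF$ are within $\ell q^{1-n}\le q^{\ell-n}$ in total variation. Note that the flag $gF$ determines $\cB g\cB'$.

\textbf{Step 2: The law of $h$ is close to $\kappa$.} The $\zeta_k$ are linearly dependent with probability at most $q^{\ell-n}$. Condition on their independence, so that $W=\bigcap H_k$ is uniform of codimension $\ell$. Choose $x_1,\dots,x_\ell$ with $\zeta_kx_m=\one\{k=m\}$. Given $W$, they project to a uniform basis of $V/W$.

The element $h_k$ fixes $W$ and each $x_m$ with $m\ne k$. It sends $x_k$ to a uniform vector outside $H_k$. Hence, given $h_1,\dots,h_{k-1}$, the vector $hx_k=h_1\cdots h_kx_k$ is uniform outside
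\[
h_1\cdots h_{k-1}H_k=W+\langle hx_1,\dots,hx_{k-1},x_{k+1},\dots,x_\ell\rangle .
\]
So $h$ is uniform among those elements of $G_W$ whose matrix on $V/W$, in the basis $(x_k)$, has all leading principal minors non-zero. These $\ell\times\ell$ matrices are exactly the products of an invertible lower-triangular and an invertible upper-triangular matrix.

Let $\mu$ be the law of a uniform conjugate, in $GL_\ell(q)$, of a uniform such product. The map $G_W\to GL(V/W)$ is a surjective homomorphism. So, given $W$, the distance from the law of $h$ to uniform on $G_W$ equals the distance from $\mu$ to uniform on $GL_\ell(q)$. Use (F3) and (F4) with $\ell$ in place of $n$. An irreducible character $\chi$ has $\mu$-mean $\chi(\omega_0e\omega_0e)=\chi((e\omega_0e)^2)$, which vanishes unless $\chi$ is some $\chi_\lambda$. If $\lambda_1=\ell-j$, then
\[
c_\lambda\le\sum_i\binom{\lambda_i}2\le\frac{\ell(\lambda_1-1)}2=\binom\ell2-\frac{\ell j}2 .
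\]
As $\mu$ is a class function, the Cauchy--Schwarz and Plancherel formulas give
\[
4\|\mu-u_{GL_\ell(q)}\|_{TV}^2\le\sum_{\lambda\ne(\ell)}f_\lambda^2\,q^{2c_\lambda-2\binom\ell2}
\le\sum_{j\ge1}\frac{(\ell^2q^{-\ell})^j}{j!}\le2\ell^2q^{-\ell}.
\]
The last step uses $\ell^2q^{-\ell}\le9/8$. (Sums of this kind occur in the analysis of the long systematic scan in \cite{DR}.) Steps 1 and 2 give
\[
\|\overline{Q^{*\ell}}-\overline\kappa\|_{TV}\le\ell q^{-\ell/2}+2q^{\ell-n}.
\]

\textbf{Step 3: Conditioning the additive walk.} Given the $\xi_k$, the matrix $Y$ is uniform among the matrices vanishing on $W'=\bigcap\ker\xi_k$. So $I+Y$ is invertible with conditional probability at least $\prod_{i\ge1}(1-2^{-i})>1/4$, and on this event it is uniform in $G_{W'}$. The $\xi_k$ are dependent with probability at most $q^{\ell-n}$. Thus $\|\nu_\ell(\cdot\mid G)-\kappa\|_{TV}\le4q^{\ell-n}$, and so
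\[
\|\overline{Q^{*\ell}}-\overline{\nu_\ell}(\cdot\mid G)\|_{TV}\le\eta .
\]
Finally, let $\mu_1,\mu_2$ be probabilities on $\cM$ with $\mu_1(G)\ge\mu_2(G)\ge1/4$. Let $\Delta$ be the total variation distance between their conditionings on $G$. Then
\[
\Delta\le\sum_{X}\frac{(\mu_1(X)-\mu_2(X))_+}{\mu_1(G)}\le4\|\mu_1-\mu_2\|_{TV},
\]
and $1-\Delta\le4\sum_X\min\{\mu_1(X),\mu_2(X)\}=4(1-\|\mu_1-\mu_2\|_{TV})$. Apply this to $\overline{\nu_\ell}$ and $u_\cM$, taken in the appropriate order.
\end{proof}

\subsection{The Upper Bound} \label{sec: upper}

The method is a truncated second moment. A restriction on the $\xi_k$ keeps the law of $Y$ invariant under left multiplication, and a restriction on the $v_k$ keeps it invariant under right multiplication. The calculation needs both invariances. So we truncate two copies of the walk in different ways and bound their inner product.

\begin{proof}[Proof of the upper bound in Theorem \ref{thm: additive}]
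We may assume $\Psi(\ell)\le1$. Sort the cuts into classes $1$, $2$, $3$ according to which of $sq^{|L|}$, $sq^{|U|}$, $s^2q^{|L|+|U|}$ is smallest, breaking ties arbitrarily. Write $\Psi(\ell)=\Psi_1+\Psi_2+\Psi_3$ accordingly. Let $S$ be the set of non-zero vectors supported in $L$ for some cut of class $1$. Let $S^*$ be the set of non-zero forms supported in $U$ for some cut of class $2$. Define the events
\begin{align*}
\Omega_1&=\{\text{no $x\in S$ satisfies $\xi_kx=0$ for all $k$}\},\\
\Omega_2&=\{\text{no $\xi\in S^*$ satisfies $\xi v_k=0$ for all $k$}\}.
\end{align*}
A union bound gives $\P(\Omega_1^c)\le\Psi_1$ and $\P(\Omega_2^c)\le\Psi_2$. For $X\in\cM$ and $i=1,2$, put
\[
p(X)=q^{n^2}\P\big(b(I+Y)b'=X\big),\qquad p_i(X)=q^{n^2}\P\big(b(I+Y)b'=X,\ \Omega_i\big).
\]

Let $(\widetilde Y,\widetilde\Omega_2)$ be an independent copy of $(Y,\Omega_2)$. Since $\cB$ and $\cB'$ are groups,
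\[
\langle p_1,p_2\rangle=q^{n^2}\,\P\big(b(I+Y)=(I+\widetilde Y)b',\ \Omega_1,\ \widetilde\Omega_2\big).
\]
The event $\Omega_1$ involves only the $\xi_k$. So the substitution $v_k\mapsto b^{-1}v_k$ lets us replace $bY$ by $Y$. In the same way, $\widetilde Yb'$ may be replaced by $\widetilde Y$. The equation becomes $b-b'+Y-\widetilde Y=0$. Fourier inversion and \eqref{eqn: noise} now give
\[
\langle p_1,p_2\rangle=\sum_{A\in\cM}\gamma(A)\,\P(\xi_kA=0\text{ for all }k,\ \Omega_1)\,\P(Av_k=0\text{ for all }k,\ \Omega_2).
\]

By Lemma \ref{lem: gamma}, the term of $A$ is at most $s^{2\rk A}$. It vanishes unless $A\in\cA$, the column space of $A$ misses $S$, and the row space of $A$ misses $S^*$. Let $K$ be the number of rank one matrices $x\xi\in\cA$ with $x\notin S$ and $\xi\notin S^*$. Each of them is supported on a cut of class $3$, so $s^2K\le\Psi_3$. By Lemma \ref{lem: peel}, at most $\binom Kr$ matrices of rank $r$ contribute. Therefore
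\[
\langle p_1,p_2\rangle\le(1+s^2)^K\le e^{\Psi_3}\le1+2\Psi_3 .
\]

Let $p_0=\min\{p_1,p_2\}$. Then $p_0^2\le p_1p_2$ and $0\le p-p_0\le(p-p_1)+(p-p_2)$. So $p_0$ has mean at least $1-\Psi_1-\Psi_2$, and
\[
\|p_0-1\|_2^2\le(1+2\Psi_3)-2(1-\Psi_1-\Psi_2)+1=2\Psi(\ell).
\]
It follows that $\delta(\ell)=\|(1-p)_+\|_1\le\|(1-p_0)_+\|_1\le\sqrt{2\Psi(\ell)}$.
\end{proof}

\subsection{The Lower Bound} \label{sec: lower}

We follow the standard route of applying Chebyshev's inequality to an eigenfunction \cite{diaconisBook}. The test function has one piece for each cut. The pieces are localized both in $V$ and in $V^*$, which keeps the variance small. For $1\le i\le n-1$, define
\[
\alpha^E_i=\one_{E_{i+1}}-(q+1)\one_{E_i}+q\one_{E_{i-1}},\qquad
\widehat\alpha^E_i=q\one_{E_{i+1}^\perp}-(q+1)\one_{E_i^\perp}+\one_{E_{i-1}^\perp},
\]
and define $\alpha^F_j$ and $\widehat\alpha^F_j$ in the same way. The function $\alpha^E_i$ equals $1$ on $E_{i+1}\setminus E_i$, equals $-q$ on $E_i\setminus E_{i-1}$, and vanishes elsewhere. All of these functions are bounded by $q$ in absolute value, vanish at $0$, have sum zero, and are invariant under non-zero scalars. In each of the four families, at most two members are non-zero at any given point. Orthogonality of characters gives
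\begin{equation} \label{eqn: alphaFourier}
\alpha^E_i(y)=q^{i-n}\sum_{\xi\in V^*}\widehat\alpha^E_i(\xi)\,\theta(\xi y),\qquad
\sum_{x\in V}\alpha^F_j(x)\,\theta(\xi x)=q^j\,\widehat\alpha^F_j(\xi).
\end{equation}
For $1\le i,j\le n-1$ and $X\in\cM$, let
\[
Z_{ij}(X)=\sum_{x\in V}\alpha^F_j(x)\,\alpha^E_i(Xx).
\]
Then $Z_{ij}(bXb')=Z_{ij}(X)$. In the rest of this section, $r$ and $r^*$ stand for $r(i,j)$ and $r^*(i,j)$.

\begin{lemma} \label{lem: signal}
If $(i,j)$ is the corner of a cut and $i,j<n$, then $Z_{ij}(I)\ge q^{r}$.
\end{lemma}

\begin{proof}
We have
\[
Z_{ij}(I)=q^2N(i,j)-qN(i,j+1)-qN(i+1,j)+N(i+1,j+1).
\]
If $\omega(j)\ne i$, the two negative terms vanish by Lemma \ref{lem: cuts}(c) and \eqref{eqn: N}, and the first term is $(q-1)^2q^r$.

If $\omega(j)=i$, let $\epsilon=\one\{\omega(j+1)<i\}$ and $\epsilon'=\one\{\omega^{-1}(i+1)<j\}$. By \eqref{eqn: N},
\begin{align*}
N(i,j)&=(q-1)q^{r-1},& N(i,j+1)&=\epsilon(q-1)^2q^{r-1},\\
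N(i+1,j)&=\epsilon'(q-1)^2q^{r-1},& N(i+1,j+1)&\ge\epsilon\epsilon'(q-1)^2q^{r}.
\end{align*}
Hence $Z_{ij}(I)\ge(q-1)q^r\big(q-(q-1)(\epsilon+\epsilon'-\epsilon\epsilon')\big)\ge(q-1)q^r$.
\end{proof}

\begin{lemma} \label{lem: variance}
Let $Z=\sum a_{ij}Z_{ij}$ with real $a_{ij}$, and let $X$ have law $\nu_\ell$. Then
\[
\E Z(X)=sZ(I),\qquad
\Var Z(X)\le4q^7\sum_{i,j}a_{ij}^2\left(2q^{r-r^*}+sq^{r}+sq^{2r-r^*}\right).
\]
If $X$ is uniform on $\cM$, the same statements hold with $s=0$.
\end{lemma}

\begin{proof}
In both cases $\E\,\theta(\tr AX)=\theta(\tr A)s^{\rk A}$ for $A\ne0$. For $x\ne0$, the law of $Xx$ is a mixture of the point mass at $x$, with weight $s$, and the uniform law on $V$. The same is true of $\xi X$ for $\xi\ne0$. Since $\alpha^E_i$ has sum zero, the formula for the mean follows.

By \eqref{eqn: alphaFourier},
\[
Z(X)=\sum_{x\ne0}\sum_{\xi\ne0}\Big(\sum_{i,j}a_{ij}\,q^{i-n}\alpha^F_j(x)\,\widehat\alpha^E_i(\xi)\Big)\theta(\xi Xx).
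\]
Group the terms into a real array whose rows are the lines $\langle x\rangle$ and whose columns are the lines $\langle\xi\rangle$. If $\langle x\rangle\ne\langle x'\rangle$ and $\langle\xi\rangle\ne\langle\xi'\rangle$, then $x\xi+x'\xi'$ has rank two. In that case the mean of $\theta(\xi Xx)\theta(\xi'Xx')$ is the product of the two means. So entries that share neither a row nor a column are uncorrelated. Therefore $\Var Z$ is the total variance of the row sums, plus that of the column sums, minus that of the entries. We drop the last term and bound the others by second moments.

By \eqref{eqn: alphaFourier}, the sums of row $\langle x\rangle$ and of column $\langle\xi\rangle$ are
\[
(q-1)\sum_{i,j}a_{ij}\,\alpha^F_j(x)\,\alpha^E_i(Xx),\qquad
(q-1)\sum_{i,j}a_{ij}\,q^{r-r^*}\,\widehat\alpha^E_i(\xi)\,\widehat\alpha^F_j(\xi X).
\]
Each has at most four non-zero terms. So the expected total of the squared row sums is at most
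\[
4q^5\sum_{i,j}a_{ij}^2\,\E\,\#\{x\in F_{j+1}\setminus0:Xx\in E_{i+1}\}
\le4q^7\sum_{i,j}a_{ij}^2\left(q^{r-r^*}+sq^{r}\right).
\]
Here we used $i+j-n=r-r^*$ and $r(i+1,j+1)\le r+2$. For the columns, the count is replaced by $q^{2(r-r^*)}$ times
\[
\E\,\#\{\xi\in E_{i-1}^\perp\setminus0:\xi X\in F_{j-1}^\perp\}\le q^2\left(q^{r^*-r}+sq^{r^*}\right).
\]
Adding the two bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm: additive}]
We may assume $\Psi(\ell)\ge4$. For $i,j<n$, let $\psi_{ij}$ be the term of $\Psi(\ell)$ from the cut with corner $(i,j)$, or $0$ if there is no such cut. A cut with $j=n$ or $i=n$ has $U=\{n\}$ or $U=\{\omega^{-1}(n)\}$. So at most two cuts are omitted, and each contributes at most $q^{1-\ell}\le1$. Thus $\Psi':=\sum\psi_{ij}\ge\Psi(\ell)/2$.

Take $a_{ij}=\psi_{ij}/(sq^{r})$. By Lemma \ref{lem: cuts}(b), $\psi_{ij}\le\min\{sq^r,sq^{r^*+1},s^2q^{r+r^*+1}\}$. Hence
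\[
a_{ij}^2\left(2q^{r-r^*}+sq^{r}+sq^{2r-r^*}\right)
=\psi_{ij}^2\left(\frac2{s^2q^{r+r^*}}+\frac1{sq^r}+\frac1{sq^{r^*}}\right)\le4q\,\psi_{ij}.
\]
The statistic $Z$ has the same law under $\nu_\ell$ and $\overline{\nu_\ell}$. By Lemmas \ref{lem: signal} and \ref{lem: variance}, its mean is at least $\Psi'$ under $\overline{\nu_\ell}$ and is $0$ under $u_\cM$. Its variance is at most $16q^8\Psi'$ under both. Chebyshev's inequality gives
\[
1-\delta(\ell)\le\overline{\nu_\ell}(Z<\Psi'/2)+u_\cM(Z\ge\Psi'/2)\le\frac{128q^8}{\Psi'}\le\frac{q^{16}}{\Psi(\ell)}.\qedhere
\]
\end{proof}

\section{Mixing Time Analysis} \label{sec: mixing}

Section \ref{sec: chi} proves part (b) of Theorem \ref{thm: main}, and Section \ref{sec: tv} proves part (a). Sections \ref{sec: id}, \ref{sec: reversal} and \ref{sec: typical} prove the three parts of Theorem \ref{thm: special}.

\subsection{Chi-Square Distance} \label{sec: chi}

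Let $\phi$ be the density of $bb'$ with respect to $u_G$. Let $\cV_\lambda\subset L^2(G)$ be the span of the matrix coefficients of $\rho_\lambda$. Since $\phi$ is left $\cB$-invariant, $\phi=\sum_{\lambda\vdash n}\phi_\lambda$ with $\phi_\lambda\in\cV_\lambda$. Put $w_\lambda=\|\phi_\lambda\|^2$. As $Q$ is a class function, $bg_\ell b'$ has the same law as $g_\ell bb'$. Therefore
\begin{equation} \label{eqn: spectral}
\chi^2_\omega(\ell)=\sum_{\lambda\ne(n)}w_\lambda\,\beta_\lambda^{2\ell}.
\end{equation}
We bound the weights $w_\lambda$ by extending functions from $G$ to $\cM$. The link used here, between the level of a representation and Fourier degree on $\cM$, was developed by Evra, Kindler and Lifshitz \cite{EKL}, building on the tensor rank of Gurevich and Howe \cite{GH}. We prove the case that is needed.

\begin{proposition} \label{prop: weights}
\begin{enumerate}[(a)]
\item For $1\le j\le n-1$, we have $\sum_{\lambda:\lambda_1\ge n-j}w_\lambda\le(2R)^j$.
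\item $w_{(n-1,1)}\ge q^{-6}R$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R_1$ be the number of rank one matrices in $\cA$. By Section \ref{sec: fourier}, $R_1\le R$.

\textbf{(a):} The function $K_r(X)=\sum_{\rk A=r}\theta(\tr AX)$ is invariant under multiplication by $G$ on either side. Let $(b_1,b_1')$ and $(b_2,b_2')$ be independent copies of $(b,b')$. Lemmas \ref{lem: gamma} and \ref{lem: peel} give
\begin{equation} \label{eqn: level}
\sum_{\rk A=r}|\E\,\theta(\tr Abb')|^2=\E K_r(b_1b_1'-b_2b_2')=\E K_r(b-b')\le\binom{R_1}r\le R^r .
\end{equation}

Let $\cP_j\subset L^2(\cM)$ be the span of the characters with $\rk A\le j$. It is stable under $G\times G$, and it contains every function of the restriction $X|_{E_j}$. We claim that every $f\in\bigoplus_{\lambda_1\ge n-j}\cV_\lambda$ extends to some $\widetilde f\in\cP_j$ with $\|\widetilde f\|\le\|f\|$.

By (F1), each of these spaces $\cV_\lambda$ contains a non-zero function that depends only on $g|_{E_j}$. Extend it by the same rule when $X|_{E_j}$ is injective, and by zero otherwise. This extension lies in $\cP_j$ and has no larger norm. The $\cV_\lambda$ are irreducible, pairwise non-isomorphic $G\times G$ modules. So each lies in the image of the restriction map $\cP_j\to L^2(G)$. Let $J$ send $f$ to its extension of least norm in $\cP_j$. This map is linear and equivariant. By Schur's lemma, $J^*J$ acts by a scalar on each $\cV_\lambda$. The function above shows that the scalar is at most $1$, which proves the claim.

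Now take $f=\sum_{\lambda_1\ge n-j}\phi_\lambda$ and expand $\widetilde f$ in characters. By Cauchy--Schwarz and \eqref{eqn: level},
\[
\|f\|^2=\E f(bb')=\E\widetilde f(bb')\le\|f\|\Big(\sum_{r=0}^jR^r\Big)^{1/2}\le\|f\|\,(2R)^{j/2}.
\]

\textbf{(b):} Write $\chi=\chi_{(n-1,1)}$. In a unitary representation, the means of $b$ and $b'$ are orthogonal projections. So Plancherel's formula gives $w_{(n-1,1)}=\chi(1)\,\E\chi(b^{-1}b')$, where $\chi(1)=[n]_q-1\ge q^{n-1}$.

A line $\langle x\rangle$ is fixed by $b^{-1}b'$ when $(ab-b')x=0$ for some $a\in\FF_q^\times$. Each $ab$ has the same law as $b$, so the expected number of fixed lines is $\E|\ker(b-b')|-1$. Also,
\[
|\ker X|=q^{-n}\sum_{x,\xi}\theta(\xi Xx)=q^{-n}\big(2q^n-1+(q-1)K_1(X)\big).
\]
A triangular matrix of rank one has at most one non-zero diagonal entry. Hence Lemma \ref{lem: gamma} gives
\[
\E\chi(b^{-1}b')=q^{-n}\Big((q-1)\sum_{\rk A=1}\gamma(A)-1\Big)\ge q^{-n}\Big(\frac{R_1}{q-1}-1\Big)\ge q^{-n-2}R_1 .
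\]
The last step uses $R_1\ge2(q-1)$, which holds because $\cA$ contains the diagonal matrices.

It remains to show $R_1\ge q^{-3}R$. For a cut $(L,U)$ with corner $(i,j)$, consider the matrices $x\xi$ with $x$ of type $(i,j)$ and $\xi\ne0$ supported in $U$. They lie in $\cA$, and by \eqref{eqn: N} there are $N(i,j)(q^{|U|}-1)/(q-1)\ge q^{|L|+|U|-3}$ of them. Different cuts have different corners, so they give different matrices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(b)]
By (F2) and \eqref{eqn: spectral}, $\chi^2_\omega(\ell+1)\le q^{-2}\chi^2_\omega(\ell)$. For the upper bound it is thus enough to find $\ell_0\le\tau_2+C$ with $\chi^2_\omega(\ell_0)\le1$. If $n<12$, take $\ell_0=61$ and use $\chi_\omega^2(0)\le[n]_q!\le q^{n^2}$. If $n\ge12$, take $\ell_0=\lceil\tau_2\rceil+14$. Then $\lceil\tau_2\rceil\le n$ by \eqref{eqn: apriori}, and $e^{8/n}\le q$. Lemma \ref{lem: beta} and Proposition \ref{prop: weights}(a) give
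\[
\chi^2_\omega(\ell_0)\le\sum_{j\ge1}\left(2R\,q^{-2\ell_0}e^{8\ell_0/n}\right)^j\le\sum_{j\ge1}\left(2e^8q^{-14}\right)^j\le1 .
\]

For the lower bound, let $\ell\le\tau_2$, so that $\ell\le2n$. Since $\beta_{(n-1,1)}\ge q^{-1}(1-2^{2-n})$, Proposition \ref{prop: weights}(b) gives
\[
\chi^2_\omega(\ell)\ge q^{-6}(1-2^{2-n})^{4n}\,q^{2(\tau_2-\ell)}.
\]
The factor $(1-2^{2-n})^{4n}$ is bounded away from zero for $n\ge3$.
\end{proof}

\subsection{Total Variation Distance} \label{sec: tv}

\begin{proof}[Proof of Theorem \ref{thm: main}(a)]
For $1\le\ell\le3n/4$, the error in Proposition \ref{prop: compare} satisfies $\eta\le10q^{-\ell/3}$. In this range, Theorem \ref{thm: additive} gives
\begin{equation} \label{eqn: twosided}
1-\frac{q^{18}}{\Psi(\ell)}-10q^{-\ell/3}\le d_\omega(\ell)\le6\sqrt{\Psi(\ell)}+10q^{-\ell/3}.
\end{equation}

Suppose $\ell\ge\tau_1$. If $\ell\le3n/4$, then \eqref{eqn: apriori} and \eqref{eqn: twosided} give $d_\omega(\ell)\le16q^{-(\ell-\tau_1)/3}$. If $\ell>3n/4$, then $\ell-\tau_2\ge\ell/5-3$ by \eqref{eqn: apriori}. Part (b) and the inequality $d_\omega(\ell)^2\le\min\{1,\chi^2_\omega(\ell)\}$ then give $d_\omega(\ell)\le q^{C'-\ell/5}$ with $C'$ universal. In both cases the upper bound follows.

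For the lower bound, let $\Delta=\tau_1-\ell\ge6$ and $\ell'=\lfloor\tau_1-\Delta/2\rfloor$. Then $\ell\le\ell'$ and $\Delta/2-1\le\ell'\le3n/5$. Also $\Psi(\ell')\ge q^{\Delta/2}$. Total variation distance to stationarity is non-increasing in time, so \eqref{eqn: twosided} gives
\[
1-d_\omega(\ell)\le1-d_\omega(\ell')\le q^{18-\Delta/2}+10q^{1/3-\Delta/6}\le q^{19-\Delta/6}.\qedhere
\]
\end{proof}

\subsection{Starting from $\id$} \label{sec: id}

\begin{proof}[Proof of Theorem \ref{thm: special}(a)]
The order $\preceq$ is total, and the cuts are $(\{1,\dots,k\},\{k,\dots,n\})$ for $1\le k\le n$. So $R=nq^{n+1}$. At $t=k=\lfloor(n+1)/2\rfloor$, the $k$th term of $\Psi(t)$ equals $1$. Hence $\tau_1\ge n/2$. In the other direction,
\[
\Psi(t)\le\sum_{k=1}^nq^{\min\{k,n+1-k\}-t}\le4q^{(n+1)/2-t},
\]
which gives $\tau_1\le(n+5)/2$.

For any $\omega$, the state at time $\ell$ is a function of the flag $g_\ell F$. So $d_\omega(\ell)$ is at most the distance from the law of $g_\ell F$ to the uniform law on flags. Since $Q$ is a class function, that distance does not depend on $F$. For $F=E$ it equals $d_{\id}(\ell)$, because the law of $g_\ell E$ is $\cB$-invariant.
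\end{proof}

\subsection{Starting from $\omega_0$} \label{sec: reversal}

\begin{proof}[Proof of Theorem \ref{thm: special}(b)]
For $\omega_0$ no two distinct elements are comparable, and the cuts are the $n$ pairs $(\{k\},\{k\})$. So $R=nq^2$, and $\Psi(t)=nq^{2-2t}$ for $t\ge1$. Every $\omega$ has $n$ principal cuts, each with $|L|,|U|\ge1$. Hence $\Psi_\omega\ge\Psi_{\omega_0}$ and $R_\omega\ge R_{\omega_0}$.
\end{proof}

\subsection{Starting from a Typical Permutation} \label{sec: typical}

A Mallows permutation has about $nq^{-m}$ entries at distance $m$ from their places in $\omega_0$, and each adds about $q^m$ to $R$. So each of the roughly $\log_q n$ occupied values of $m$ contributes order $n$. The proof makes this count precise.

\begin{proof}[Proof of Theorem \ref{thm: special}(c)]
Since $\tau_1\le\tau_2$, it is enough to bound $\tau_2$ from above and $\tau_1$ from below.

\textbf{Upper bound:} The map $\omega\mapsto\omega_0\omega\omega_0$ preserves $\pi_q$ and reverses the order $\preceq$. So it suffices to bound the part of $R$ coming from cuts with $|L|\le|U|$. Let $(i,j)$ be the corner of such a cut, and put $m=n-i-j$ and $M_{ij}=q^{r(i,j)}-1$. By Lemma \ref{lem: cuts}(b),
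\[
m\ge-1,\qquad M_{ij}\ge1,\qquad q^{|L|+|U|}\le q^{2r(i,j)+m+1}\le4q^{m+1}M_{ij}^2 .
\]
For fixed $(i,j)$, the variable $M_{ij}$ is distributed as the number of non-zero $x\in E_j$ with $gx\in E_i$, where $g$ is uniform in $G$. One such vector lands in $E_i$ with probability at most $q^{i-n}$. Two linearly independent vectors both do so with probability at most $q^{2(i-n)}$. Thus, for $m\ge-1$,
\[
\E M_{ij}\le q^{-m},\qquad\E M_{ij}^2\le q^{1-m}+q^{-2m}\le2q^{1-m}.
\]
Each value of $m$ comes from at most $n$ pairs $(i,j)$. With probability at least $1-2/n$, all $M_{ij}$ with $m>2\log_q n$ vanish. The remaining pairs contribute at most $8q^2n(2\log_qn+2)$ in expectation. By Markov's inequality, $R/(n\log n)$ is bounded above in probability.

\textbf{Lower bound:} Let $z_k=\#\{m>k:\omega(m)>\omega(k)\}$. The map $\omega\mapsto(z_k)$ is a bijection onto $\prod_k\{0,\dots,n-k\}$, and $\inv(\omega)=\binom n2-\sum z_k$. So under $\pi_q$ the $z_k$ are independent, with $\P(z_k=a)\ge q^{-a}/2$ for $0\le a\le n-k$.

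The principal cut at $k$ has $|U|=z_k+1$. Its term in $\Psi(t)$ is at least $q^{z_k-2t}$ whenever $z_k\le t$. Let $a_0=\lfloor\frac14\log_qn\rfloor$. By part (b), $a_0\le\tau_1$. So the equation $\Psi(\tau_1)=1$ gives
\[
q^{2\tau_1}\ge\sum_{k\le n/2}q^{z_k}\one\{z_k\le a_0\}.
\]
The right side has mean at least $\lfloor n/2\rfloor(a_0+1)/2$ and variance at most $n^{3/2}$. By Chebyshev's inequality, it exceeds half its mean with probability tending to $1$.
\end{proof}

\section{Some Extensions} \label{sec: extensions}

This section records two consequences of Theorem \ref{thm: main} and then lists what is left open.

\subsection{A Simple Estimate of the Mixing Time}

Up to a logarithmic error, $\tau_1$ can be read off from one statistic. Think of $\omega$ as a deck of cards, and count the cards among the top $k$ that are not among the top $k$ of $\omega_0$. The largest such count is
\[
D(\omega)=\max_k\#\{m\le k:\omega(m)\le n-k\}=\max_kr(n-k,k).
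\]

\begin{proposition}
For every $\omega\in S_n$, we have $D(\omega)\le\tau_1(\omega)\le D(\omega)+1+2\log_qn$.
\end{proposition}

\begin{proof}
Note that $r(n-k,k)=r^*(n-k,k)$. If $D\ge1$, the two sets counted by these numbers at a maximizing $k$ extend to a cut with $|L|,|U|\ge D$. So $\Psi(D)\ge1$. Conversely, take a cut with corner $(i,j)$. If $i\le n-j$, then $r(i,j)\le r(n-j,j)\le D$. Otherwise $r^*(i,j)\le r^*(n-j,j)\le D$. Thus $\min\{|L|,|U|\}\le D+1$, and $\Psi(t)\le n^2q^{D+1-t}$.
\end{proof}

\subsection{The $q$-Deformed Transposition Shuffle}

Let $M$ be the Markov kernel on $S_n$ obtained by normalizing the Hecke algebra element $\sum_{i<j}q^{i-j}T_{(i,j)}$. For $k=n-1$, the $q$-deformed $k$-star shuffle of \cite{AW} is
\[
\widetilde P=\frac1{[n]_q}I+\Big(1-\frac1{[n]_q}\Big)M .
\]

\begin{corollary} \label{cor: AW}
Fix a prime power $q$. From the identity, and also from the worst starting state, $\widetilde P$ has total variation cutoff at $n/2$ with bounded window. In particular, for each fixed $c$, its distance to $\pi_q$ after $\lfloor\frac12(n+\log_qn)-c\rfloor$ steps tends to $0$.
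\end{corollary}

\begin{proof}
By \cite[Theorem 1.5]{DRS}, $P=aI+(1-a)M$, where
\[
0\le a=\frac{(n-1)q^{n-1}-[n-1]_q}{[n]_q(q^{n-1}-1)}\le\frac n{q^{n-1}-1}.
\]
So from any start, the two chains can be coupled to agree for $n$ steps, except with probability at most $n^2/(q^{n-1}-1)$. Now apply Theorems \ref{thm: main}(a) and \ref{thm: special}(a).
\end{proof}

Thus the conjecture of \cite{AW} fails for this member of their family. The corollary says nothing about their other shuffles.

\subsection{Open Problems}

Our proofs use the field $\FF_q$, although $P$, $\tau_1$ and $\tau_2$ are defined for every real $q>1$. We have not proved Theorem \ref{thm: main} for such $q$. We also have not found the limiting shape of $d_\omega$ inside the window, and the exponent $1/6$ has not been optimized. Finally, \cite{DRS} describes analogous chains for parabolic double cosets and for Chevalley groups. It would be interesting to know what replaces the cuts in those settings.

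\end{document}
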